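\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\def\R{\mathbb R}\def\E{\mathbb E}\def\B{\mathscr B}
\def\d{\mathrm d}\def\e{\mathrm e}\def\Cov{\operatorname{Cov}}
\def\<{\langle}\def\>{\rangle}

\title{\bf An Elementary Proof of the Harnack Inequalities for
Equations Driven by Subordinate Brownian Motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By replacing the noise with a step function and applying H\"older's
inequality once at each step, we give a short proof of the Harnack,
log-Harnack and gradient inequalities of F.-Y.~Wang and J.~Wang for
stochastic equations driven by L\'evy noise. The hypotheses are
unchanged, and the constants are slightly improved. The proof needs no
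coupling equation, no Girsanov theorem, and no approximation of the
coefficients.
\end{abstract}

\section{Introduction}

The Harnack inequality with powers \cite{W97} and the log-Harnack
inequality \cite{RW} compare the laws of a Markov process started at two
different points, with constants that do not depend on the dimension;
see \cite{Wbook} for their applications. For nonlinear equations whose
noise contains a subordinate Brownian motion, they were obtained by
F.-Y.~Wang and J.~Wang \cite[Theorem 2.1]{WW}. That proof smooths the
subordinator as in \cite{Zhang}, solves a second equation with a singular
drift up to a coupling time, and applies Girsanov's theorem. It then
takes three successive limits: in the time change, in the noise
coefficient, and in a Yosida approximation of the drift. The later
extensions \cite{WZ,DS,DH} also rest on smoothing and coupling. Here we
prove the theorem from the Harnack inequality for a single Gaussian
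vector and one Gronwall estimate.

The setting is that of \cite{WW}. Take three independent processes: a
standard Brownian motion $W$ on $\R^d$, a subordinator $S$, and a
measurable $\R^d$-valued process $V$ with locally bounded paths, all
starting from $0$. The equation is
\begin{equation}\label{SDE}
X_t=x+\int_0^t b_s(X_s)\,\d s+\int_0^t\sigma_s\,\d W_{S(s)}+V_t,
\qquad t\ge0.
\end{equation}
The coefficients $\sigma:[0,\infty)\to\R^d\otimes\R^d$ and
$b:[0,\infty)\times\R^d\to\R^d$ are measurable and locally bounded, each
$b_t$ is continuous, and the following two hypotheses are imposed.
\begin{enumerate}
\item[{\bf (H1)}] Each $\sigma_t$ is invertible, and
$\|\sigma_t^{-1}\|\le\lambda_t$ for an increasing function $\lambda$.
\item[{\bf (H2)}] For a locally bounded measurable real function
$t\mapsto K_t$,
\[
\<b_t(x)-b_t(y),x-y\>\le K_t|x-y|^2,\qquad x,y\in\R^d,\ t\ge0.
\]
\end{enumerate}
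Write $X_t(x)$ for the solution, and $P_tf(x)=\E f(X_t(x))$ for $f$ in
the space $\B_b(\R^d)$ of bounded measurable functions.

We reduce \eqref{SDE} to a chain that alternates Lipschitz maps with
Gaussian jumps. The estimate for such a chain,
Proposition~\ref{chain}, is essentially known in its dual form, as a
bound on R\'enyi divergence. It goes back to the ``privacy amplification
by iteration'' of Feldman, Mironov, Talwar and Thakurta \cite{FMTT}.
Balle, Barthe, Gaboardi and Geumlek \cite[\S4.1]{BBGG} obtain such a bound
by interpolating between the initial conditions, as we do. Altschuler
and Chewi \cite[\S3]{AC} give a version for general kernels and use it,
with time discretization, to recover the Harnack inequalities for
diffusions. We include a direct proof, which is a discrete form of the
semigroup interpolation in \cite{W97}. Approximation by noise with
finitely many jumps was also used in \cite{WXZ}, for derivative formulae.
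The point of the present note is that the discrete estimate yields the
whole theorem of \cite{WW} after a single pathwise limit, provided that
only the noise is discretized and the drift is integrated exactly.

Section 2 contains the statement and Section 3 the proof.

\section{Main Results}

Put $K(t)=\int_0^tK_s\,\d s$ and
\[
\Gamma_T=\int_{(0,T]}\frac{\e^{-2K(s)}}{\|\sigma_s^{-1}\|^2}\,\d S(s),
\qquad
\Lambda_t=\frac{\lambda_t^2}{\int_{(0,t]}\e^{-2K(s)}\,\d S(s)}.
\]
As usual $1/0=\infty$, an inequality with an infinite constant is
regarded as trivially true, and terms containing $|x-y|^2$ vanish when
$x=y$. We write $|\nabla g|(x)=\limsup_{y\to x}|g(y)-g(x)|/|y-x|$.

\begin{thm}\label{main}
Suppose that {\bf (H1)} and {\bf (H2)} hold. Let $T>0$, $x,y\in\R^d$ and
$f\in\B_b(\R^d)$.
\begin{enumerate}
\item[$(1)$] If $f>0$, then
\[
P_T\log f(y)\le\log P_Tf(x)+\frac{|x-y|^2}{2}\,\E\Gamma_T^{-1}.
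\]
\item[$(2)$] For $f$ of any sign,
\[
|\nabla P_Tf|(x)^2\le\big\{P_Tf^2(x)-(P_Tf(x))^2\big\}\,\E\Gamma_T^{-1}.
\]
\item[$(3)$] If $f\ge0$ and $p>1$, then
\[
(P_Tf(y))^p\le P_Tf^p(x)
\bigg(\E\exp\Big[\frac{p|x-y|^2}{2(p-1)^2\,\Gamma_T}\Big]\bigg)^{p-1}.
\]
\end{enumerate}
In particular, $(1)$ and $(2)$ hold with $\inf_{t\in(0,T]}\E\Lambda_t$ in
place of $\E\Gamma_T^{-1}$, and $(3)$ holds with the expectation in
parentheses replaced by
\[
\E\inf_{t\in(0,T]}\exp\Big[\frac{p\,\Lambda_t|x-y|^2}{2(p-1)^2}\Big].
\]
\end{thm}

\paragraph{Remark 2.1.}
(1) The last assertion is exactly \cite[Theorem 2.1]{WW}. It follows
from (1)--(3) because $\|\sigma_s^{-1}\|\le\lambda_t$ for $s\le t$, so
that $\Gamma_T^{-1}\le\Lambda_t$ for every $t\in(0,T]$ and every path
of $S$.

(2) The proof does not use that $S$ is a L\'evy process. It applies to
any nondecreasing right-continuous process with $S(0)=0$ that is
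independent of $(W,V)$.

(3) In \cite{WW} the theorem is applied to stable-like noise, and it is
carried over to Hilbert spaces by finite-dimensional approximation.
Those deductions use only its statement, and we do not repeat them.

\section{Proof of Theorem \ref{main}}

The idea is as follows. Once $S$ and $V$ are fixed, the noise has
independent Gaussian increments. If each increment is postponed to the
next point of a grid, the solution becomes a chain with deterministic
motion between Gaussian jumps. For this chain we move the starting point
from $y$ to $x$ in small pieces, and absorb the $k$-th piece in the $k$-th
jump. Then we refine the grid. Throughout, $p>1$ and
\[
\kappa=\frac{p}{2(p-1)}.
\]

\subsection{The case of finitely many Gaussian jumps}

Let $\xi$ be a centered Gaussian vector with covariance $C\ge cI$, where
$c>0$. For $h\in\R^d$ and $0\le g\in\B_b(\R^d)$ we have
$\E g(h+\xi)=\E[Rg(\xi)]$, where
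\[
R=\exp\big[\<C^{-1}h,\xi\>-\tfrac12\<C^{-1}h,h\>\big],\qquad
\big(\E R^{\frac p{p-1}}\big)^{p-1}=\e^{\kappa\<C^{-1}h,h\>}.
\]
H\"older's inequality therefore gives the classical bound
\begin{equation}\label{gauss}
\big(\E g(a+\xi)\big)^p\le\e^{\kappa|a-a'|^2/c}\;\E g^p(a'+\xi),
\qquad a,a'\in\R^d.
\end{equation}

Now let $\xi_1,\dots,\xi_n$ be independent centered Gaussian vectors with
$\Cov\xi_k\ge c_kI$, where $c_k\ge0$. Given measurable maps
$F_k:\R^d\to\R^d$, define
\[
Y_0(z)=z,\qquad Y_k(z)=F_k(Y_{k-1}(z))+\xi_k,\quad 1\le k\le n.
\]

\begin{prp}\label{chain}
Suppose that $|Y_k(z)-Y_k(z')|\le L_k|z-z'|$ for all $z,z'\in\R^d$ and
$1\le k\le n$, with constants $L_k>0$. If
$\Gamma:=\sum_{k=1}^nc_kL_k^{-2}>0$, then
\[
\big(\E f(Y_n(y))\big)^p\le\e^{\kappa|x-y|^2/\Gamma}\;\E f^p(Y_n(x)),
\qquad x,y\in\R^d,\ 0\le f\in\B_b(\R^d).
\]
\end{prp}

\begin{proof}
Put $\theta_k=c_kL_k^{-2}/\Gamma$, $z_0=y$ and
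$z_k=z_{k-1}+\theta_k(x-y)$. Since $\sum_k\theta_k=1$, we have $z_n=x$.
Define
\[
u_n=f,\qquad u_{k-1}(z)=\E u_k(F_k(z)+\xi_k),\qquad
m_k=\E u_k^p(Y_k(z_k)).
\]
Then $m_0=(\E f(Y_n(y)))^p$ and $m_n=\E f^p(Y_n(x))$.

Fix $k\ge1$. The vectors $a=F_k(Y_{k-1}(z_{k-1}))$ and
$a'=F_k(Y_{k-1}(z_k))$ depend only on $\xi_1,\dots,\xi_{k-1}$, and
\[
|a-a'|^2=|Y_k(z_{k-1})-Y_k(z_k)|^2\le L_k^2\theta_k^2|x-y|^2
=c_k\theta_k\frac{|x-y|^2}{\Gamma}.
\]
Let $\E_k$ denote integration over $\xi_k$ alone. By \eqref{gauss} if
$c_k>0$, and by Jensen's inequality if $c_k=0$ (in which case $a=a'$),
\[
m_{k-1}=\E\big[(\E_ku_k(a+\xi_k))^p\big]
\le\e^{\kappa\theta_k|x-y|^2/\Gamma}\,\E u_k^p(a'+\xi_k)
=\e^{\kappa\theta_k|x-y|^2/\Gamma}\,m_k.
\]
Iterating over $k=1,\dots,n$ proves the claim.
\end{proof}

\subsection{The general case}

One deterministic estimate supplies both the constants $L_k$ and the
convergence of the chains. For $z\in\R^d$ and a bounded measurable path
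$w$ on an interval $[r,r']\subset[0,\infty)$, consider
\begin{equation}\label{ODE}
\phi_t=z+\int_r^tb_s(\phi_s)\,\d s+w_t,\qquad t\in[r,r'].
\end{equation}

\begin{lem}\label{stab}
Equation \eqref{ODE} has a unique bounded solution $\phi$. If
$\tilde\phi$ is the solution for the data $(\tilde z,\tilde w)$, then at
every $t$ with $\tilde w_t=w_t$,
\[
|\tilde\phi_t-\phi_t|\le\e^{K(t)-K(r)}|\tilde z-z|
+\int_r^t\e^{K(t)-K(s)}
\big|b_s(\phi_s+\tilde w_s-w_s)-b_s(\phi_s)\big|\,\d s.
\]
\end{lem}

\begin{proof}
For $U=\phi-w$ the equation reads $U_t'=b_t(U_t+w_t)$. Its right side is
measurable in $t$, continuous in $U$ and locally bounded. By
Carath\'eodory's existence theorem \cite[Chapter 2]{CL}, it has a local
solution, which can be continued while it stays bounded. By {\bf (H2)},
$|U_t|'\le K_t|U_t|+|b_t(w_t)|$ a.e., so the solution exists on $[r,r']$.

Next put $\psi=\phi+\tilde w-w$ and $D=\tilde\phi-\psi$. Then $D$ is
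absolutely continuous, $D_r=\tilde z-z$, and
\[
D_t'=\{b_t(\tilde\phi_t)-b_t(\psi_t)\}+\{b_t(\psi_t)-b_t(\phi_t)\}
\quad\text{a.e.}
\]
Hence {\bf (H2)} gives $|D_t|'\le K_t|D_t|+|b_t(\psi_t)-b_t(\phi_t)|$
a.e.; recall that $|D|'=0$ a.e.\ on $\{D=0\}$. Multiplying by
$\e^{-K(t)}$ and integrating gives the estimate, and with it uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Remark 2.1(1), only (1)--(3) need proof. We may assume $\Gamma_T>0$
a.s. Otherwise the constants are infinite, except when $x=y$ in (1) and
(3), and these cases are Jensen's inequality.

(a) We condition on $(S,V)$. By independence, this amounts to treating
both paths as deterministic. Let $Qf(z)=\E^{S,V}f(X_T(z))$ denote the
conditional expectation, so that $P_Tf=\E Qf$. We claim that
\begin{equation}\label{cond}
(Qf(y))^p\le\e^{\kappa|x-y|^2/\Gamma_T}\,Qf^p(x),
\qquad 0\le f\in\B_b(\R^d).
\end{equation}

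For fixed $S$, the noise $Z_t=\int_0^t\sigma_s\,\d W_{S(s)}$ is the Wiener
integral $\int_0^{S(t)}\sigma_{\rho(u)}\,\d W_u$, where
$\rho(u)=\inf\{s:S(s)\ge u\}$. So it is a c\`adl\`ag centered Gaussian
process with independent increments. For $n\ge1$ put $t_k=kT/n$ and
$\xi_k=Z_{t_k}-Z_{t_{k-1}}$. Then
\[
\Cov\xi_k=\int_{(t_{k-1},t_k]}\sigma_s\sigma_s^*\,\d S(s)\ge c_kI,
\qquad
c_k:=\int_{(t_{k-1},t_k]}\frac{\d S(s)}{\|\sigma_s^{-1}\|^2}.
\]
Set $Z^n_t=Z_{t_k}$ for $t_k\le t<t_{k+1}$, and let $X^n(z)$ solve
\eqref{ODE} on $[0,T]$ with $w=Z^n+V$. Let $F_k(z)$ be the terminal value
of the solution of \eqref{ODE} on $[t_{k-1},t_k]$ with
$w=V-V_{t_{k-1}}$. By Lemma~\ref{stab}, $F_k$ is continuous and
\[
X^n_{t_k}(z)=F_k\big(X^n_{t_{k-1}}(z)\big)+\xi_k,\qquad
|X^n_{t_k}(z)-X^n_{t_k}(z')|\le\e^{K(t_k)}|z-z'|.
\]
(The identity follows from uniqueness, since the jump at $t_k$ does not
affect the integral up to $t_k$.) As $K(\cdot)$ is uniformly continuous
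on $[0,T]$, we have
$\Gamma^{(n)}:=\sum_{k=1}^n\e^{-2K(t_k)}c_k\to\Gamma_T>0$. For large $n$,
Proposition~\ref{chain} therefore yields
\begin{equation}\label{disc}
\big(\E^{S,V}f(X^n_T(y))\big)^p
\le\e^{\kappa|x-y|^2/\Gamma^{(n)}}\,\E^{S,V}f^p(X^n_T(x)).
\end{equation}

Since $Z^n_T=Z_T$, Lemma~\ref{stab} also gives, for any common starting
point,
\[
|X^n_T-X_T|\le\int_0^T\e^{K(T)-K(s)}
\big|b_s(X_s+Z^n_s-Z_s)-b_s(X_s)\big|\,\d s.
\]
The paths of $X$ and $Z$ are bounded on $[0,T]$, and $Z^n_s\to Z_s$
except at the countably many jump times of $Z$. Since $b$ is locally
bounded and continuous in space, dominated convergence shows that
$X^n_T\to X_T$ a.s. Thus \eqref{disc} implies \eqref{cond} for bounded
continuous $f\ge0$. These functions are dense in the nonnegative cone of
$L^p(\mu)$, where $\mu$ is the sum of the conditional laws of $X_T(x)$
and $X_T(y)$. This proves \eqref{cond}.

(b) Take $p$-th roots and then expectations in \eqref{cond}. By
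H\"older's inequality,
\[
P_Tf(y)\le(P_Tf^p(x))^{\frac1p}
\bigg(\E\exp\Big[\frac{\kappa|x-y|^2}{(p-1)\Gamma_T}\Big]
\bigg)^{\frac{p-1}p},
\]
which is (3).

(c) The other two assertions follow by standard arguments from
\cite{W10} and \cite[Proposition 2.3]{ATW}, which we write out. For
$f>0$, Jensen's inequality and \eqref{cond} applied to $f^{1/p}$ give
\[
Q\log f(y)\le\log\big(Qf^{1/p}(y)\big)^p
\le\log Qf(x)+\frac{\kappa|x-y|^2}{\Gamma_T}.
\]
Let $p\to\infty$, so that $\kappa\to\frac12$. Taking expectations and
using $\E\log Qf(x)\le\log P_Tf(x)$, we obtain (1).

For (2), assume $M:=\E\Gamma_T^{-1}<\infty$. Put $g=f-P_Tf(x)$ and
$v=P_Tg^2(x)$. Apply (1) to $\e^{sg}$, where $s\in\R$. Since $g$ is
bounded and $P_Tg(x)=0$,
\[
s\{P_Tf(y)-P_Tf(x)\}\le\frac{s^2v}2+O(|s|^3)+\frac{M|x-y|^2}2
\qquad\text{as }s\to0,
\]
with an error term that does not depend on $y$. Choose
$s=\pm\delta|x-y|$ with $\delta>0$, divide by $\delta|x-y|^2$, and let
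$y\to x$. This gives
\[
|\nabla P_Tf|(x)\le\inf_{\delta>0}
\Big(\frac{\delta v}2+\frac M{2\delta}\Big)=\sqrt{vM},
\]
which is (2).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} J. M. Altschuler, S. Chewi, \emph{Shifted composition I:
Harnack and reverse transport inequalities}, arXiv:2311.14520.

\bibitem{ATW} M. Arnaudon, A. Thalmaier, F.-Y. Wang, \emph{Equivalent
Harnack and gradient inequalities for pointwise curvature lower bound},
Bull. Sci. Math. 138 (2014), 643--655.

\bibitem{BBGG} B. Balle, G. Barthe, M. Gaboardi, J. Geumlek,
\emph{Privacy amplification by mixing and diffusion mechanisms},
arXiv:1905.12264.

\bibitem{CL} E. A. Coddington, N. Levinson, \emph{Theory of Ordinary
Differential Equations}, McGraw-Hill, 1955.

\bibitem{DH} C.-S. Deng, X. Huang, \emph{Harnack inequalities for
McKean--Vlasov SDEs driven by subordinate Brownian motions},
arXiv:1911.01768.

\bibitem{DS} C.-S. Deng, R. L. Schilling, \emph{Harnack inequalities for
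SDEs driven by time-changed fractional Brownian motions}, Electron. J.
Probab. 22 (2017), no. 71, 1--23.

\bibitem{FMTT} V. Feldman, I. Mironov, K. Talwar, A. Thakurta,
\emph{Privacy amplification by iteration}, arXiv:1808.06651.

\bibitem{RW} M. R\"ockner, F.-Y. Wang, \emph{Log-Harnack inequality for
stochastic differential equations in Hilbert spaces and its
consequences}, Infin. Dimens. Anal. Quantum Probab. Relat. Top. 13
(2010), 27--37.

\bibitem{W97} F.-Y. Wang, \emph{Logarithmic Sobolev inequalities on
noncompact Riemannian manifolds}, Probab. Theory Related Fields 109
(1997), 417--424.

\bibitem{W10} F.-Y. Wang, \emph{Harnack inequalities on manifolds with
boundary and applications}, J. Math. Pures Appl. 94 (2010), 304--321.

\bibitem{Wbook} F.-Y. Wang, \emph{Harnack Inequalities for Stochastic
Partial Differential Equations}, Springer, 2013.

\bibitem{WW} F.-Y. Wang, J. Wang, \emph{Harnack inequalities for
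stochastic equations driven by L\'evy noise}, arXiv:1212.0405.

\bibitem{WXZ} F.-Y. Wang, L. Xu, X. Zhang, \emph{Gradient estimates for
SDEs driven by multiplicative L\'evy noise}, J. Funct. Anal. 269 (2015),
3195--3219.

\bibitem{WZ} L. Wang, X. Zhang, \emph{Harnack inequalities for SDEs
driven by cylindrical $\alpha$-stable processes}, arXiv:1310.3927.

\bibitem{Zhang} X. Zhang, \emph{Derivative formulas and gradient
estimates for SDEs driven by $\alpha$-stable processes}, Stochastic
Process. Appl. 123 (2013), 1213--1228.

\end{thebibliography}
\end{document}
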